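\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bd}{\mathbb B_d}
\newcommand{\Sd}{\mathbb S_d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Sharp estimates of essential norms]{Sharp estimates for the essential norms of composition operators between different Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq q<p\leq+\infty$. We show that Bayart's lower bound for the essential norm of a composition operator from $H^p(\DD)$ to $H^q(\DD)$ is exact for all symbols if and only if $q\leq 4(1-1/p)$. For all exponents, we find the optimal constant in the upper bound for weighted composition operators, and for composition operators on the ball in dimension at least two.
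\end{abstract}
\maketitle

\section{Introduction}

\subsection{General context}
Let $\Bd$ be the unit ball of $\CC^d$, let $\sigma$ be the normalized surface measure on its boundary $\Sd$ and let $1\leq q<p\leq+\infty$. Two holomorphic maps $\varphi:\Bd\to\Bd$ and $u:\Bd\to\CC$, $u\not\equiv0$, define the operator $uC_\varphi f=u\cdot(f\circ\varphi)$. We always suppose that it is bounded from $H^p(\Bd)$ to $H^q(\Bd)$, and we study its distance $\|uC_\varphi\|_{e,p\to q}$ to the compact operators. As in \cite{Ba}, we also suppose that $C_\varphi$ is bounded on $H^2(\Bd)$, which is automatic when $d=1$.

Write $\varphi^*$ for the radial limit function and $E=E_\varphi=\{\zeta\in\Sd:|\varphi^*(\zeta)|=1\}$. Let $\mu$ be the image of $|u|^qd\sigma$ under $\varphi^*$. The restriction of $\mu$ to $\Sd$ has a density $F=F_{u,\varphi}$ with respect to $\sigma$, denoted by $F_\varphi$ when $u=1$. We put $s=p/(p-q)$, with $s=1$ if $p=+\infty$.

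\subsection{Composition operators on the disc}
Estimates of $\|C_\varphi\|_{e,p\to q}$ for $p>q$ go back to Gorkin and MacCluer \cite{GM}, who obtained an exact value for $(p,q)=(\infty,2)$, and to Demazeux \cite{De}. The latter proved, on the disc, that $\|uC_\varphi\|_{e,\infty\to q}$ lies between $\frac12\|F\|_1^{1/q}$ and $2\|F\|_1^{1/q}$. For finite $p$, the best result that we know is due to Bayart \cite[Theorems 1.1 and 3.1, Corollary 3.2]{Ba}:
\begin{equation}\label{eq:bayart}
\|F\|_s^{1/q}\leq\|uC_\varphi\|_{e,p\to q}\leq\min(2,\|P_q\|)\,\|F\|_s^{1/q},
\end{equation}
where $P_q$ is the Szeg\H o projection on $L^q(\sigma)$. The two bounds agree only for $q=2$. It is natural to expect that the left-hand side is always the true value. Our first theorem shows that this is false, and gives the exact range where it is true.

\begin{theorem}\label{thm:range}
Let $1\leq q<p\leq+\infty$. The following assertions are equivalent:
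\begin{enumerate}[(i)]
\item $\|C_\varphi\|_{e,p\to q}=\|F_\varphi\|_s^{1/q}$ for every holomorphic $\varphi:\DD\to\DD$.
\item $q\leq4(1-1/p)$.
\end{enumerate}
\end{theorem}

For instance, $\|C_\varphi\|_{e,\infty\to q}=\sigma(E_\varphi)^{1/q}$ holds for all $\varphi$ exactly when $q\leq4$. The counterexamples are constructed in Section \ref{sec:failure}. When $p<2$ and (ii) fails, every symbol with $0<\sigma(E_\varphi)<1$ is one.

\subsection{Optimal constants}
The constant which should replace $\min(2,\|P_q\|)$ in \eqref{eq:bayart} is the norm of the backward shift from $H^p(\DD)$ to $H^q(\DD)$:
$$\beta_{p,q}=\sup\{\|h-h(0)\|_q:\ h\in H^p(\DD),\ \|h\|_p\leq1\}.$$
One has $1\leq\beta_{p,q}\leq2^{|1-2/q|}$ (see \cite{Fe}) and $\beta_{p,1}\leq2/\sqrt3$ (see \cite{BS}). Testing on automorphisms of $\DD$ shows that $\beta_{p,q}\to2$ as $q\to+\infty$, uniformly in $p$. Andersson, Bampouras and Llinares \cite{ABL} have described the extremal functions. They also deduced from the theorem of Fu and Li \cite{FL} on the Riesz projection that
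\begin{equation}\label{eq:beta1}
\beta_{p,q}=1\iff q\leq4(1-1/p).
\end{equation}
The backward shift plays a related role for essential norms of Toeplitz operators, see \cite{KS}.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $1\leq q<p\leq+\infty$. Then
\begin{equation}\label{eq:main}
\|F_{u,\varphi}\|_s^{1/q}\leq\|uC_\varphi\|_{e,p\to q}\leq\beta_{p,q}\,\|F_{u,\varphi}\|_s^{1/q}.
\end{equation}
In particular $\|uC_\varphi\|_{e,p\to q}=\|F_{u,\varphi}\|_s^{1/q}$ if $q\leq4(1-1/p)$. For all $d$, $p$ and $q$, the constant $\beta_{p,q}$ is optimal. If $d\geq2$ or $q=1$, it remains optimal under the restriction $u=1$.
\end{theorem}

We shall see in Theorem \ref{thm:weights} that, on the disc, every value strictly between the two bounds is attained by operators sharing the same $\varphi$ and the same $F$. Thus \eqref{eq:main} is the best estimate that can be given in terms of $F_{u,\varphi}$.

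Unweighted operators on the disc behave differently. Let $c_{p,q}$ be the least constant such that $\|C_\varphi\|_{e,p\to q}\leq c_{p,q}\|F_\varphi\|_s^{1/q}$ for all holomorphic $\varphi:\DD\to\DD$.

\begin{theorem}\label{thm:disc}
\begin{enumerate}[(a)]
\item If $q=1$ or $q\leq4(1-1/p)$, then $c_{p,q}=\beta_{p,q}$. In all other cases, $1<c_{p,q}<\beta_{p,q}$.
\item $\lim_{q\to+\infty}\sup_{p>q}c_{p,q}=1$ and $\sup_{p>q\geq1}c_{p,q}<2$.
\end{enumerate}
\end{theorem}

So the absolute constant $2$ in \eqref{eq:bayart} can be lowered for composition operators on the disc, and cannot be lowered on any ball of higher dimension. We have not determined the value of $c_{p,q}$ when $q>\max(1,4(1-1/p))$.

\subsection{A general argument}
The following standard facts replace weak compactness when $q=1$. Here $m$ is the normalized Lebesgue measure on $\TT$, and $P_z$ is the Poisson kernel at $z\in\DD$.

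\begin{lemma}\label{lem:general}
Let $(a_n)$ be a bounded sequence in $H^q(\Bd)$.
\begin{enumerate}[a)]
\item If $a_n\to a$ locally uniformly, then $a_n\sigma\to a\sigma$ weak-star as measures, and for every $\Psi\in L^q(\sigma\otimes m)$,
$$\|a+\Psi\|_{L^q(\sigma\otimes m)}\leq\liminf_n\|a_n+\Psi\|_{L^q(\sigma\otimes m)}.$$
\item If $d=1$ and $\int_B|a_n|\,dm\to0$ for a set $B$ of positive measure, then $a_n\to0$ locally uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Every weak-star cluster point of $(a_n\sigma)$ has Poisson integral $a$, hence equals $a\sigma$. The inequality follows because the norm of $L^q(\sigma\otimes m)$ can be computed by duality against continuous functions.

b) We have $\log|a_n(z)|\leq\int_BP_z\log|a_n|\,dm+\int_\TT P_z|a_n|\,dm$. The first term tends to $-\infty$ by Jensen's inequality and the second one is bounded. We conclude by Montel's theorem.
\end{proof}

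\subsection*{Notation}
The conjugate exponent of $p$ is $p^*$, so that $4(1-1/p)=4/p^*$. We write $E^c=\Sd\setminus E$ and $Q_rf=f_r=f(r\,\cdot)$. The operator $Q_r:H^p\to H^\infty$ is compact for $r<1$. The class of functions holomorphic near $\overline\DD$ is denoted by $\mathcal O$, and $\tilde h=h-h(0)$. By dilation, it suffices to take $h\in\mathcal O$ in the definition of $\beta_{p,q}$. For a Borel set $B\subset\TT$, $\Omega_B$ is the holomorphic function on $\DD$ whose real part is the Poisson integral of $\one_B$ and which is real at $0$.

\section{The two-sided estimate}\label{sec:estimate}

\subsection{Some facts on Hardy spaces}
Our assumption on $C_\varphi$ implies that the preimage under $\varphi^*$ of a null subset of $\Sd$ is null, and that $(f\circ\varphi)^*=f\circ\varphi^*$ a.e.\ for $f\in H^p$ (see \cite[Section 3.1]{Ba} and the references there). Hence
\begin{equation}\label{eq:change}
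\int_E|uC_\varphi f|^qd\sigma=\int_{\Sd}F|f|^qd\sigma,\qquad\int_{E^c}|uC_\varphi f|^qd\sigma=\int_{\Bd}|f|^qd\mu.
\end{equation}
There exist nonconstant inner functions on $\Bd$, and every continuous $G:\Sd\to(0,+\infty)$ is a.e.\ the modulus of a function in $H^\infty(\Bd)$ (see \cite{Lo}). As in \cite[Lemma 2.1]{Ba}, this gives
\begin{equation}\label{eq:holder}
\|F\|_s=\sup\Big\{\int_{\Sd}F|g|^qd\sigma:\ g\in H^\infty(\Bd),\ \|g\|_p\leq1\Big\}.
\end{equation}
In particular $F\in L^s(\sigma)$. We also use \cite[Theorem 2.2]{Ba}: if $q<p<+\infty$ and $\nu$ is a positive measure on the open ball, then the inclusion $H^p(\Bd)\to L^q(\nu)$ is compact as soon as it is bounded.

Let us recall where \eqref{eq:beta1} comes from. The Riesz projection $P_+$ of the circle satisfies $\|P_+g\|_{4/p^*}\leq\|g\|_p$ for $1<p\leq+\infty$. This was conjectured in \cite{BOSZ}, and is proved in \cite{MS} for $p=+\infty$ and in \cite[Theorem 1.1]{FL} for finite $p$. Taking $g=\bar wh$ gives $\beta_{p,q}=1$ for $q\leq4/p^*$. For the converse we use a variant of the test functions of \cite{ABL}:
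\begin{equation}\label{eq:heps}
h_\veps(w)=\frac{w+\gamma\veps}{1+\veps w},\qquad\tilde h_\veps(w)=\frac{(1-\gamma\veps^2)w}{1+\veps w},\qquad\gamma=1-\frac2p.
\end{equation}
If $p=+\infty$, then $h_\veps$ is inner. Otherwise, Parseval's formula applied to $\big((1+\gamma\veps w)/(1+\veps w)\big)^{p/2}$ gives $\|h_\veps\|_p^p=1+\veps^2+O(\veps^4)$. Applied to $(1+\veps w)^{-q/2}$, it gives $\|\tilde h_\veps\|_q^q=1+(q^2/4-q\gamma)\veps^2+O(\veps^4)$. Thus, in all cases,
\begin{equation}\label{eq:expansion}
\|\tilde h_\veps\|_q^q-\|h_\veps\|_p^q=q\Big(\frac q4-\frac1{p^*}\Big)\veps^2+O(\veps^4).
\end{equation}

\subsection{The upper estimate}
As in \cite{De,Ba}, we approximate $uC_\varphi$ by $uC_\varphi Q_r$. The new point is to replace the triangle inequality for $f-f_r$ by a conformally invariant estimate.

\begin{lemma}\label{lem:dilation}
We have
\begin{align}
\limsup_{r\to1}\sup_{\|f\|_p\leq1}\int_{\Sd}F|f-f_r|^qd\sigma&\leq\beta_{p,q}^q\|F\|_s,\label{eq:boundary}\\
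\lim_{r\to1}\sup_{\|f\|_p\leq1}\int_{\Bd}|f-f_r|^qd\mu&=0.\label{eq:interior}
\end{align}
\end{lemma}
\begin{proof}
Let $\|f\|_p\leq1$. For a.e.\ $\zeta\in\Sd$, the function $w\mapsto f\big(\frac{w+r}{1+rw}\zeta\big)$ belongs to $H^p(\DD)$. The definition of $\beta_{p,q}$ gives
$$\int_\TT P_r(t)|f(t\zeta)-f(r\zeta)|^qdm(t)\leq\beta_{p,q}^q\Big(\int_\TT P_r(t)|f(t\zeta)|^pdm(t)\Big)^{q/p},$$
where the right-hand side is replaced by $\beta_{p,q}^q$ if $p=+\infty$. Multiply by $F(\zeta)$, integrate, apply H\"older's inequality and substitute $\xi=t\zeta$. We obtain
$$\int_\TT\int_{\Sd}P_r(t)F(\bar t\xi)\,|f(\xi)-f(r\bar t\xi)|^qd\sigma(\xi)\,dm(t)\leq\beta_{p,q}^q\|F\|_s.$$
Replacing $F(\bar t\xi)$ by $F(\xi)$ changes the left-hand side by at most
$$\eta(r)=2^q\int_\TT P_r(t)\,\|F(\bar t\,\cdot)-F\|_s\,dm(t).$$
This does not depend on $f$, and tends to $0$ as $r\to1$ because $s<+\infty$. Since $\int_\TT P_r(t)f(r\bar t\xi)\,dm(t)=f(r^2\xi)$, Jensen's inequality in the variable $t$ yields
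$$\int_{\Sd}F|f-f_{r^2}|^qd\sigma\leq\beta_{p,q}^q\|F\|_s+\eta(r),$$
which proves \eqref{eq:boundary}.

Next, let $r_n\to1$ and $\|f_n\|_p\leq1$. The sequence $f_n-Q_{r_n}f_n$ is bounded in $H^p$ and tends to $0$ locally uniformly. It therefore tends to $0$ in $L^q(\mu_{|\Bd})$, by compactness of the inclusion if $p<+\infty$ and by dominated convergence if $p=+\infty$. This proves \eqref{eq:interior}.
\end{proof}

Since $uC_\varphi Q_r$ is compact, the upper bound in \eqref{eq:main} follows from \eqref{eq:change} and Lemma \ref{lem:dilation}.

\subsection{The lower estimate}
In \cite{GM,Ba}, the operator is tested on the weakly null sequences $(I^ng)$, with $I$ inner. We shall use the sequences $f(z,I^n(z))$, whose weak limit $f_0$ need not vanish. The price to pay is an unknown function $a$, which records how an almost optimal compact perturbation acts on $f_0$. Our counterexamples come from the constraint that $a$ is holomorphic.

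\begin{proposition}\label{prop:test}
Let $\lambda=\|uC_\varphi\|_{e,p\to q}$ and $f_0\in H^\infty(\Bd)$. There exists $a\in H^q(\Bd)$ such that, for every $f(z,w)=f_0(z)+\sum_{j\geq1}f_j(z)w^j$ with $f_j\in H^\infty(\Bd)$ and $\sum_j\|f_j\|_\infty<+\infty$,
\begin{equation}\label{eq:test}
\Big\|a+\one_E\,u\sum_{j\geq1}(f_j\circ\varphi)\,w^j\Big\|_{L^q(\sigma\otimes m)}\leq\lambda\,\|f\|_{L^p(\sigma\otimes m)}.
\end{equation}
In particular, $\|a\|_q\leq\lambda\|f_0\|_p$.
\end{proposition}
\begin{proof}
Let $K$ be compact and $A=uC_\varphi-K$. We first prove \eqref{eq:test} with $Af_0$ and $\|A\|$ in place of $a$ and $\lambda$. By uniform convergence, we may assume that the sum is finite.

Let $I$ be a nonconstant inner function and $J=I\circ\varphi$. Then $|J|=1$ a.e.\ on $E$ and $|J|<1$ a.e.\ on $E^c$. By Lemma \ref{lem:general} a), $J^n\to0$ weak-star in $L^\infty(\sigma)$. Since $J^n\to0$ a.e.\ on $E^c$, the sequences $\one_EJ^n$ and $\one_E\bar J^n$ also tend to $0$ weak-star.

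For $t\in\TT$, set $f_{n,t}(z)=f(z,tI^n(z))$. Rotation invariance of $m$ and H\"older's inequality give
$$\int_\TT\|Af_{n,t}\|_q^q\,dm(t)\leq\|A\|^q\int_\TT\|f_{n,t}\|_p^q\,dm(t)\leq\|A\|^q\|f\|_{L^p(\sigma\otimes m)}^q.$$
Moreover,
$$Af_{n,t}=Af_0+\sum_{j\geq1}t^j\big(uJ^{nj}(f_j\circ\varphi)-K(I^{nj}f_j)\big).$$
At a point of $E^c$, we only use that $\int_\TT|Af_{n,t}|^qdm(t)\geq|Af_0|^q$. At a point of $E$, we substitute $t=w\bar J^n$ in this integral, and $Af_{n,t}$ becomes
$$Af_0+u\sum_{j\geq1}(f_j\circ\varphi)w^j-\sum_{j\geq1}w^j\bar J^{nj}K(I^{nj}f_j).$$
Along a subsequence, each $K(I^{nj}f_j)$ converges in the norm of $H^q$. The last sum then tends weakly to $0$ in $L^q(E\times\TT)$. Our claim follows from the weak lower semicontinuity of the norm.

Now choose compact operators $K_n$ with $\|uC_\varphi-K_n\|\to\lambda$. A subsequence of $(uC_\varphi-K_n)f_0$ converges locally uniformly to some $a\in H^q$, which does not depend on $(f_j)_{j\geq1}$. We conclude by Lemma \ref{lem:general} a).
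\end{proof}

Take $f_0=0$, so that $a=0$, and $f=g(z)w$. Then $\int F|g|^qd\sigma\leq\lambda^q\|g\|_p^q$, and \eqref{eq:holder} gives the lower bound in \eqref{eq:main}, including for $p=+\infty$. Thus \eqref{eq:main} is proved, and so is (ii)$\implies$(i) in Theorem \ref{thm:range}.

We shall often take $f=g(z)h(w)$ with $g\in H^\infty(\Bd)$ and $h\in\mathcal O$. The function $a$ attached to $f_0=h(0)g$ then satisfies
\begin{equation}\label{eq:product}
\big\|a+\one_E\,u\,(g\circ\varphi)\,\tilde h(w)\big\|_{L^q(\sigma\otimes m)}\leq\lambda\|g\|_p\|h\|_p.
\end{equation}

\section{Failure of the exact formula}\label{sec:failure}

If $q>4/p^*$, then either $p<2$ or $q>2$. The two theorems of this section therefore complete the proof of Theorem \ref{thm:range}.

\subsection{The case $p<2$}
When $\sigma(E)=0$ or $\sigma(E)=1$, we have $\|uC_\varphi\|_{e,p\to q}=\|F\|_s^{1/q}$ for all $p>q$. Indeed, $F=0$ in the first case, and $\|uC_\varphi\|^q=\|F\|_s$ in the second one. In the present range there are no other cases of equality.

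\begin{theorem}\label{thm:small}
Let $d\geq1$, $1\leq q<p<2$ and $q>4/p^*$. If $0<\sigma(E_\varphi)<1$, then $\|uC_\varphi\|_{e,p\to q}>\|F_{u,\varphi}\|_s^{1/q}$.
\end{theorem}
\begin{proof}
Note that $\|F\|_s>0$, and suppose that $\lambda^q=\|F\|_s$. Let $f_0\in H^\infty$ and let $a$ be given by Proposition \ref{prop:test}. For $x,y\in\CC$,
$$\int_\TT|x+yw|^qdm\geq|y|^q,\qquad\int_\TT|x+yw|^pdm\leq(|x|^2+|y|^2)^{p/2}\leq|x|^p+|y|^p.$$
Apply \eqref{eq:test} to $f=f_0+Mgw$, with $M>0$ and $\|g\|_p\leq1$, and take the supremum over $g$. By \eqref{eq:holder},
$$M^q\|F\|_s+\int_{E^c}|a|^qd\sigma\leq\|F\|_s\big(M^p+\|f_0\|_p^p\big)^{q/p}.$$
Since $q<p$, letting $M\to+\infty$ shows that $a=0$ a.e.\ on $E^c$. Hence $a=0$, whatever $f_0$ is. Now \eqref{eq:product} reads
$$\|\tilde h\|_q^q\int_{\Sd}F|g|^qd\sigma\leq\|F\|_s\|g\|_p^q\|h\|_p^q$$
for all $g$ and $h$. Using \eqref{eq:holder} again, we get $\|\tilde h\|_q\leq\|h\|_p$ for all $h\in\mathcal O$. This contradicts \eqref{eq:expansion}.
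\end{proof}

\subsection{The case $q>2$}
Here we must choose the symbol, and take $f_0$ much larger outside $\varphi^*(E)$ than on this set. Let $\TT_+$ and $\TT_-$ be the upper and lower open half-circles. The function $\Omega=\Omega_{\TT_-}$ maps $\DD$ conformally onto the strip $\{0<\re z<1\}$. For $\theta\in(0,1)$, define $\varphi_\theta=\Omega^{-1}\circ(\theta\Omega)$. This is a conformal map of $\DD$ onto a lens bounded by $\TT_+$ and by a circular arc.

\begin{theorem}\label{thm:lens}
Let $2<q<p\leq+\infty$, $q>4/p^*$ and $\frac{1-2/q}{1-2/p}<\theta<1$. Then $\|C_{\varphi_\theta}\|_{e,p\to q}>\|F_{\varphi_\theta}\|_s^{1/q}$.
\end{theorem}
\begin{proof}
Write $\varphi=\varphi_\theta$ and $L=\|F\|_s$, and suppose that $\lambda^q=L$. Up to two points, $E=\TT_+$. The map $\varphi$ sends $\TT_+$ onto itself, and acts there by $y\mapsto y^\theta$ in the coordinate $y=\cot(\frac12\arg\zeta)$. So $F=0$ on $\TT_-$, and $F(\zeta)$ is comparable to $|1-\zeta^2|^{1/\theta-1}$ on $\TT_+$.

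Let $g$ be the bounded outer function with $|g|=1$ on $\TT_-$ and $|g|=(F/L)^{1/(p-q)}$ on $\TT_+$ (take $g=1$ if $p=+\infty$). Put $\Gamma=g\circ\varphi$. Then
$$\|g\|_{L^p(\TT_+)}=1,\qquad\int_{\TT_+}|\Gamma|^qdm=\int_\TT F|g|^qdm=L.$$
Choose $\alpha$ with $(1-2/q)/\theta<\alpha<1-2/p$. For small $\veps>0$, let $R=\veps^{-\alpha}$ and let $h=h_\veps$ be given by \eqref{eq:heps}. We apply Proposition \ref{prop:test} to
$$f(z,w)=g(z)\,R^{\Omega(z)}\,h\big(\rho^{\Omega(z)}w\big),\qquad0<\rho<1.$$
The function $f_0=\gamma\veps gR^\Omega$ does not depend on $\rho$, hence neither does $a$. Write $a=\veps R^{\theta\Omega}b_\veps$ with $b_\veps\in H^q$.

On $\TT_+$, the functions $R^\Omega$ and $\rho^\Omega$ are unimodular. On $\TT_-$, $f$ tends uniformly to $f_0$ as $\rho\to0$, and $|f_0|\leq\veps R=\veps^{1-\alpha}$. Since $1-\alpha>2/p$, we get
$$\limsup_{\rho\to0}\|f\|^q_{L^p(m\otimes m)}\leq\|h\|_p^q+o(\veps^2)\quad\text{as }\veps\to0.$$
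As $\Omega\circ\varphi=\theta\Omega$, a rotation of $w$ turns \eqref{eq:test} into
\begin{equation}\label{eq:lens1}
\int_{\TT_+}\!\int_\TT|\Gamma\tilde h(w)+\veps b_\veps|^qdm(w)\,dm+\veps^qR^{\theta q}\int_{\TT_-}|b_\veps|^qdm\leq L\|h\|_p^q+o(\veps^2).
\end{equation}

By convexity of $t\mapsto t^{q/2}$, for all $x,y\in\CC$,
$$|x+y|^q\geq|x|^q+q|x|^{q-2}\re(\bar xy)+\frac q2|x|^{q-2}|y|^2.$$
We use this with $x=\Gamma\tilde h(w)$ and $y=\veps b_\veps$. Since $\tilde h(w)=w+O(\veps)$ uniformly on $\TT$,
$$\int_\TT|\tilde h|^{q-2}\tilde h\,dm=O(\veps),\qquad\int_\TT|\tilde h|^{q-2}dm\geq\frac12.$$
The function $\Gamma$ is bounded and has no zeros in $\DD$. Therefore $v_\veps=b_\veps\Gamma^{q/2-1}$ belongs to $H^2$, and $|\Gamma|^{q-2}\bar\Gamma b_\veps=\psi v_\veps$ for a function $\psi\in L^\infty(\TT)$ which does not depend on $\veps$. Dividing \eqref{eq:lens1} by $\veps^2$ and using \eqref{eq:expansion}, we find a constant $C$ such that
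\begin{multline}\label{eq:lens2}
Lq\Big(\frac q4-\frac1{p^*}\Big)+\frac q4\int_{\TT_+}|v_\veps|^2dm+\veps^{q-2-\alpha\theta q}\int_{\TT_-}|b_\veps|^qdm\\
\leq C\Big|\int_{\TT_+}\psi v_\veps\,dm\Big|+o(1).
\end{multline}
By the Cauchy--Schwarz inequality, $\int_{\TT_+}|v_\veps|^2dm$ is bounded as $\veps\to0$, and so is the right-hand side of \eqref{eq:lens2}. The exponent $q-2-\alpha\theta q$ is negative. Hence $b_\veps\to0$ in $L^q(\TT_-)$ and $v_\veps\to0$ in $L^2(\TT_-)$. Thus $(v_\veps)$ is bounded in $H^2$, and each of its weak cluster points vanishes on $\TT_-$, hence everywhere. It follows that the right-hand side of \eqref{eq:lens2} tends to $0$. This contradicts $q>4/p^*$.
\end{proof}

\section{Optimality of the constant}\label{sec:optimal}

In this section we complete the proof of Theorem \ref{thm:main}.

\subsection{Weighted composition operators on the disc}
Let $\varphi:\DD\to\DD$ satisfy $0<m(E)<1$. For $R>0$, put $u_R=R^{\Omega_{E^c}}$. Then $|u_R|=1$ on $E$ and $|u_R|=R$ on $E^c$, so that $F_{u_R,\varphi}=F_\varphi$ for every $R$.

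\begin{theorem}\label{thm:weights}
The function $\lambda(R)=\|u_RC_\varphi\|_{e,p\to q}$ is continuous on $(0,+\infty)$, and
$$\lim_{R\to0}\lambda(R)=\|F_\varphi\|_s^{1/q},\qquad\lim_{R\to+\infty}\lambda(R)=\beta_{p,q}\|F_\varphi\|_s^{1/q}.$$
\end{theorem}
\begin{proof}
The map $R\mapsto u_R$ is continuous into $L^{qs}(\TT)$ and $C_\varphi$ is bounded on $H^p$. Continuity of $\lambda$ follows from H\"older's inequality. The first limit follows from \eqref{eq:main} and from $\|u_RC_\varphi\|^q\leq\|F_\varphi\|_s+R^q\|C_\varphi\|^q$.

Let $R\geq1$, $g\in H^\infty$ and $h\in\mathcal O$ with $\|g\|_p,\|h\|_p\leq1$. Writing $a=u_Rb_R$ in \eqref{eq:product}, we get
$$\int_E\int_\TT|b_R+(g\circ\varphi)\tilde h(w)|^qdm(w)\,dm+R^q\int_{E^c}|b_R|^qdm\leq\lambda(R)^q.$$
By \eqref{eq:main}, $\lambda(R)$ is bounded. So $(b_R)$ is bounded in $H^q$ and tends to $0$ in $L^q(E^c)$ as $R\to+\infty$. The two parts of Lemma \ref{lem:general} give
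$$\liminf_{R\to+\infty}\lambda(R)^q\geq\|\tilde h\|_q^q\int_\TT F_\varphi|g|^qdm.$$
It remains to take the supremum over $g$ and $h$, and to compare with \eqref{eq:main}.
\end{proof}

\subsection{Composition operators}
We first construct symbols with a prescribed set $E$ and an almost constant density.

\begin{lemma}\label{lem:symbols}
Let $d\geq1$, $\delta\in(0,1)$ and let $E\subset\Sd$ be closed. Assume that, for a.e.\ $\zeta$, the set $E(\zeta)=\{t\in\TT:t\zeta\in E\}$ is an arc of measure $\delta$. Then there are holomorphic maps $\varphi_n:\Bd\to\Bd$ such that $C_{\varphi_n}$ is a contraction of $H^2(\Bd)$, $E_{\varphi_n}=E$ up to a null set, and $\|F_{\varphi_n}\|_s\to\delta$.
\end{lemma}
\begin{proof}
Choose $\psi\in H^\infty(\Bd)$ with $|\psi|=1-\frac14\operatorname{dist}(\cdot,E)$ a.e.\ on $\Sd$. After multiplication by an inner function, we may assume that $\psi(0)=0$. Set $\varphi_n(z)=\psi(z)^nz$. Then $E_{\varphi_n}=E$ a.e., and $\varphi_n(t\zeta)=\chi_\zeta(t)\zeta$, where $\chi_\zeta(t)=t\psi(t\zeta)^n$ is a self-map of $\DD$ with a zero of order greater than $n$ at $0$. Littlewood's subordination principle, applied on each slice, shows that $C_{\varphi_n}$ is a contraction.

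Let $v$ be continuous on $\Sd$ and let $V_\zeta$ be the harmonic extension to $\DD$ of $t\mapsto v(t\zeta)$. Integration by slices gives
$$\int_{\Sd}F_{\varphi_n}v\,d\sigma=\int_{\Sd}\int_{E(\zeta)}V_\zeta\circ\chi_\zeta\,dm\,d\sigma(\zeta),\qquad\int_{\Sd}v\,d\sigma=\int_{\Sd}V_\zeta(0)\,d\sigma(\zeta).$$
The function $V_\zeta\circ\chi_\zeta$ has mean $V_\zeta(0)$ on $\TT$. Taking $v\geq0$, we deduce that $0\leq F_{\varphi_n}\leq1$. Moreover, its Fourier coefficients vanish for $0<|j|\leq n$, and its $L^2$-norm is at most $\|V_\zeta\|_2$. Therefore
$$\Big|\int_{E(\zeta)}V_\zeta\circ\chi_\zeta\,dm-\delta V_\zeta(0)\Big|\leq\veps_n\|V_\zeta\|_2,\qquad\veps_n^2=\sum_{|j|>n}\frac{\sin^2(\pi j\delta)}{\pi^2j^2}.$$
Integrating in $\zeta$, we get $\|F_{\varphi_n}-\delta\|_2\leq\veps_n\to0$. Since the functions $F_{\varphi_n}$ are uniformly bounded, they also tend to $\delta$ in $L^s$.
\end{proof}

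\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Weighted operators on the disc are covered by Theorem \ref{thm:weights}. In the two remaining cases we choose a set $E$, we let $\varphi_n$ be given by Lemma \ref{lem:symbols} and we put $\lambda_n=\|C_{\varphi_n}\|_{e,p\to q}$. Let $h\in\mathcal O$ with $\|h\|_p\leq1$. By \eqref{eq:product} with $g=1$, there is $a\in H^q$ such that
\begin{equation}\label{eq:g1}
\|a+\one_E\tilde h(w)\|_{L^q(\sigma\otimes m)}\leq\lambda_n.
\end{equation}

Assume first that $d\geq2$, and take
$$E=\{\zeta\in\Sd:\ \re(\zeta_1^2\bar\zeta_2)\geq\cos(\pi\delta)\,|\zeta_1^2\zeta_2|\}.$$
The set $E(\zeta)$ is an arc of measure $\delta$ whenever $\zeta_1\zeta_2\neq0$. Both $E$ and $\sigma$ are invariant under the action $\zeta\mapsto(t\zeta_1,t^2\zeta_2,t\zeta_3,\dots,t\zeta_d)$ of $\TT$. The average of a function $a\in H^q$ under this action is the constant $a(0)$, as one checks on monomials. By Minkowski's inequality, \eqref{eq:g1} still holds with $a(0)$ in place of $a$. Restricting to $E^c$ and to $E$, we obtain
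$$(1-\delta)^{1/q}|a(0)|\leq\lambda_n,\qquad\delta^{1/q}\big(\|\tilde h\|_q-|a(0)|\big)\leq\lambda_n.$$
Eliminating $a(0)$ and taking the supremum over $h$ gives
$$\liminf_n\frac{\lambda_n}{\|F_{\varphi_n}\|_s^{1/q}}\geq\frac{\beta_{p,q}}{1+(\delta/(1-\delta))^{1/q}}.$$

Assume now that $d=q=1$, and take $E=\{e^{ix}:|x|\leq\pi\delta\}$. We integrate $a+\one_E\tilde h(w)$ against $\zeta\,\overline{\operatorname{sgn}\tilde h(w)}$. Since $\int_\TT\zeta a(\zeta)\,dm=0$, \eqref{eq:g1} gives $\frac{\sin\pi\delta}{\pi}\|\tilde h\|_1\leq\lambda_n$. Hence
$$\liminf_n\frac{\lambda_n}{\|F_{\varphi_n}\|_s}\geq\frac{\sin\pi\delta}{\pi\delta}\,\beta_{p,1}.$$
In both cases, we conclude by letting $\delta\to0$.
\end{proof}

\section{The constant on the disc}\label{sec:disc}

\subsection{A stopping time construction}
On the disc, one can build an operator with values in $H^q$ which is close to $C_\varphi$ on $E$ and whose size on $E^c$ is controlled by $F_\varphi$. We use the technique of holomorphic martingales, due to Varopoulos \cite{Va}. Below, $C$ denotes absolute constants and $C_\veps$ denotes constants depending only on $\veps$.

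\begin{lemma}\label{lem:martingale}
Let $\veps,\eta\in(0,1)$ and let $\varphi:\DD\to\DD$ satisfy $0<m(E)<1$. There is a linear map $A:H^\infty\to H^q$ such that, whenever $\|f\|_p\leq1$,
\begin{align*}
\int_{E^c}|Af|^qdm&\leq C(1+\veps)^{3q}\eta^{-2}\|F_\varphi\|_s,\\
\|Af-f\circ\varphi\|_{L^q(E)}&\leq C_\veps\,\eta^{1-1/q}\|F_\varphi\|_s^{1/q}.
\end{align*}
\end{lemma}
\begin{proof}
Put $\Omega=\Omega_E$, $\omega=\re\Omega$, $\Lambda=(1+\veps)^q$ and $\kappa=1/(2\Lambda)$. Choose an open ellipse which contains $0$, has $1$ on its boundary, and is so thin that $|x|+|1-x|\leq1+\veps$ on it. Let $\Phi$ map the right half-plane conformally onto this ellipse, with $\Phi(1)=0$ and $\Phi(\infty)=1$. By reflection, $|1-\Phi(y)|\leq C_\veps/|y|$. When $\omega(z)=\eta$, set
$$\Phi_z=\Phi\Big(\frac{\Omega-i\im\Omega(z)}{\eta}\Big).$$
Then $\Phi_z(z)=0$, $|\Phi_z|+|1-\Phi_z|\leq1+\veps$, and $|1-\Phi_z|\leq C_\veps\eta$ a.e.\ on $E$.

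\smallskip\noindent\emph{The stopping times.}
Let $(Z_t)$ be a planar Brownian motion starting from $0$, with filtration $(\mathcal F_t)$, and let $\ex$ be its exit time from $\DD$. Recall that a bounded harmonic function converges a.s.\ along $Z_t$, as $t\uparrow\ex$, to its radial limit at $Z_\ex$. In particular, the martingale $\omega(Z_t)$ tends to $\one_E(Z_\ex)$. Let $\rho_0=0$ and, for $j\geq1$,
$$\tau_j=\ex\wedge\inf\{t\geq\rho_{j-1}:\omega(Z_t)\geq\eta\},\quad\rho_j=\ex\wedge\inf\{t\geq\tau_j:\omega(Z_t)\leq\kappa\eta\}.$$
The events $D_j=\{\tau_{j+1}<\ex=\rho_{j+1}\}$, $j\geq0$, form a.s.\ a partition of $\{Z_\ex\in E\}$. For $j\geq1$, optional stopping shows that, on $\{\rho_j<\ex\}$,
\begin{equation}\label{eq:prob}
\PP(\tau_{j+1}<\ex\,|\,\mathcal F_{\rho_j})=\kappa,\qquad\PP(D_j\,|\,\mathcal F_{\rho_j})=\kappa\,\frac{\eta-\kappa\eta}{1-\kappa\eta}\in\Big[\frac{\kappa\eta}2,\kappa\eta\Big].
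\end{equation}

\smallskip\noindent\emph{The operator.}
Let $f\in H^\infty$, $Y_j=(f\circ\varphi)(Z_{\rho_j})$ and $X_0=0$. Define $X_j=X_{j-1}$ if $\tau_j=\ex$, and otherwise
$$X_j=(1-k_j)X_{j-1}+k_jY_j,\qquad k_j=\Phi_{Z_{\tau_j}}(Z_{\rho_j}).$$
In the exceptional case $\omega(0)\geq\eta$, where $\tau_1=0$, we take $k_1=1$ instead. We have $|X_j|\leq(1+\veps)^j\|f\|_\infty$ and $\PP(\tau_j<\ex)\leq\kappa^{j-1}$. Hence $(X_j)$ converges a.s.\ and in $L^1$ to some $X$. Define $Af$ on $\TT$ by $Af(Z_\ex)=\EE(X\,|\,Z_\ex)$. It depends linearly on $f$.

For $n\geq1$,
$$\EE\big((X_j-X_{j-1})Z_\ex^n\big)=\EE\big((X_j-X_{j-1})Z_{\rho_j}^n\big)=0.$$
Indeed, given $\mathcal F_{\tau_j}$ and on $\{\tau_j<\ex\}$, the last integrand is the value at $Z_{\rho_j}$ of a bounded holomorphic function which vanishes at $Z_{\tau_j}$. Summing over $j$ gives $\int_\TT\zeta^nAf\,dm=0$ for $n\geq1$, so that $Af\in H^1$.

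\smallskip\noindent\emph{The estimates.}
Let $\|f\|_p\leq1$ and, for $j\geq1$,
$$x_j=\EE(|X_j|^q;\rho_j<\ex),\qquad y_j=\EE(|Y_j|^q;\rho_j<\ex).$$
For $\alpha\geq2$ and $\xi\in\TT$, let $N_\alpha f(\xi)=\sup\{|f(x)|:x\in\DD,\ |\xi-x|\leq\alpha(1-|x|)\}$. We use two classical inequalities: $\|N_2f\|_p\leq C^{1/p}\|f\|_p$, and $m(N_\alpha f>t)\leq C\alpha\,m(N_2f>t)$ for all $t>0$. Together they give $\|N_\alpha f\|_p^q\leq C\alpha$.

Condition on $\mathcal F_{\rho_j}$, with $\rho_j<\ex$, and put $x=\varphi(Z_{\rho_j})$. By L\"owner's lemma, the law of $\varphi^*(Z_\ex)$ restricted to $\TT$ is dominated by $P_x\,dm$. This measure gives mass at most $C/\alpha$ to $\{\xi:|\xi-x|>\alpha(1-|x|)\}$. Take $\alpha=4C/(\kappa\eta)$. By \eqref{eq:prob}, with conditional probability at least $\kappa\eta/4$, the event $D_j$ occurs and $|Y_j|\leq N_\alpha f(\varphi^*(Z_\ex))$. Since the $D_j$ are disjoint,
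$$\sum_{j\geq1}y_j\leq\frac4{\kappa\eta}\int_\TT F_\varphi\,(N_\alpha f)^qdm\leq C\Lambda^2\eta^{-2}\|F_\varphi\|_s.$$
Next, $|X_j|^q\leq\Lambda(|X_{j-1}|^q+|Y_j|^q)$ on $\{\tau_j<\ex\}$. By \eqref{eq:prob}, $x_j\leq\frac12x_{j-1}+\Lambda y_j$, with $x_0=0$. Therefore
\begin{equation}\label{eq:sum}
\sum_{j\geq1}x_j\leq2\Lambda\sum_{j\geq1}y_j\leq C\Lambda^3\eta^{-2}\|F_\varphi\|_s.
\end{equation}

If $Z_\ex\notin E$, then either $X=0$ or $X=X_j$ for some $j\geq1$ with $\rho_j<\ex$. Since conditional expectation is a contraction of $L^q$, the first estimate of the lemma follows from \eqref{eq:sum}. On $D_j$, we have
$$X-(f\circ\varphi)(Z_\ex)=(1-k_{j+1})\big(X_j-(f\circ\varphi)(Z_\ex)\big),\qquad|1-k_{j+1}|\leq C_\veps\eta.$$
By \eqref{eq:prob} and \eqref{eq:sum},
$$\sum_{j\geq0}\EE(|X_j|^q;D_j)\leq\kappa\eta\sum_{j\geq1}x_j\leq C\Lambda^2\eta^{-1}\|F_\varphi\|_s.$$
As $\Lambda^{2/q}\leq4$ and $\|f\circ\varphi\|_{L^q(E)}^q\leq\|F_\varphi\|_s$, the second estimate follows. The two estimates also show that $Af\in H^q$.
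\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}
Write $\beta=\beta_{p,q}$. Theorems \ref{thm:range} and \ref{thm:main} show that $c_{p,q}=\beta$ if $q=1$ or $q\leq4/p^*$, and that $c_{p,q}>1$ if $q>4/p^*$.

To bound $c_{p,q}$ from above, it is enough to consider symbols with $0<m(E)<1$. Let $A$ be given by Lemma \ref{lem:martingale} and let $t\in(0,1]$. The operator $K=(C_\varphi-tA)Q_r$ is compact from $H^p$ to $H^q$, and
\begin{align*}
(C_\varphi-K)f&=(f-f_r)\circ\varphi+tAf_r\\
&=(1-t)(f-f_r)\circ\varphi+t\,f\circ\varphi+t(Af_r-f_r\circ\varphi).
\end{align*}
We use the first expression and \eqref{eq:interior} on $E^c$, and the second one and \eqref{eq:boundary} on $E$. Letting $r\to1$, we obtain
\begin{equation}\label{eq:cpq}
c_{p,q}^q\leq\big((1-t)\beta+t+tC_\veps\eta^{1-1/q}\big)^q+Ct^q(1+\veps)^{3q}\eta^{-2}.
\end{equation}

Suppose that $q>\max(1,4/p^*)$, so that $\beta>1$. Fix $\veps$, and then $\eta$ such that $C_\veps\eta^{1-1/q}\leq(\beta-1)/2$. The right-hand side of \eqref{eq:cpq} is at most $(\beta-t(\beta-1)/2)^q+O(t^q)$, which is less than $\beta^q$ for small $t$. This completes the proof of (a).

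Taking $t=1$ and $\eta=1/q$ in \eqref{eq:cpq}, we find that
$$\limsup_{q\to+\infty}\ \sup_{p>q}c_{p,q}\leq(1+\veps)^3$$
for every $\veps\in(0,1)$. This is the first assertion of (b).

For the second one, it now suffices to show that $\beta_{p,q}$ stays away from $2$ when $q$ is bounded, say $q\leq q_0$. Let $\|h\|_q=1$ and $x=|h(0)|$. Factor $h=h_1h_2$ with $\|h_i\|_{2q}=1$, so that $x\leq|h_i(0)|\leq1$. Clarkson's inequality in $L^{2q}$, applied to $h_i$ and $h_i(0)$, gives $\|\tilde h_i\|_{2q}\leq2(1-x^{2q})^{1/(2q)}$. Since $\tilde h=h_1\tilde h_2+h_2(0)\tilde h_1$,
$$\|\tilde h\|_q\leq\min\Big(1+x,\ 4(1-x^{2q_0})^{1/(2q_0)}\Big).$$
The maximum of the right-hand side over $x\in[0,1]$ is less than $2$. \qed

\end{document}
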